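\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EP}{\mathbf{E}_P}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\meq}{m_{\mathrm{eq}}}
\newcommand{\mueq}{\mu_{\mathrm{eq}}}
\newcommand{\ent}{\mathsf{ent}}
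\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \textit{#2.}}

\begin{document}
\title{Local large deviations for 2D Coulomb gases: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At every mesoscopic scale in the bulk, the empirical field of a two-dimensional Coulomb gas obeys a large deviation principle governed by renormalized energy and specific relative entropy, and the local energy is of the order of the volume. We give a short proof of this theorem of Lebl\'e, with no induction on scales. By moving one particle we show that the electric potential is nearly constant, even after the Gibbs measure is tilted by a function of the empirical field. The screening procedure can then be replaced by multiplication by a cutoff function, and the whole theorem follows from one comparison inequality.
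\end{abstract}

\section{Introduction}
\subsection{General setting}
Let $g:=-\log|\cdot|$. The two-dimensional Coulomb gas with $N$ particles, potential $V$ and inverse temperature $\beta>0$ is the probability measure on $(\R^2)^N$ with density proportional to
\begin{equation}\label{gibbs}
\exp\Big(-\frac\beta2\Big(\sum_{i\ne j}g(x_i-x_j)+N\sum_{i}V(x_i)\Big)\Big).
\end{equation}
The potential is subject to Assumption \ref{ass} below. For large $N$ the particles are distributed according to an equilibrium measure $\mueq$, with density $\meq$ and compact support $\Sigma$.

\paragraph{Large deviations for empirical fields.}
The arrangement of the particles at their typical distance $N^{-1/2}$ is recorded by the \textit{empirical field}, a spatial average of the blown-up configuration. Lebl\'e and Serfaty \cite{LS} proved a large deviation principle (LDP) for macroscopic averages. Lebl\'e \cite[Theorem 1]{Leb} obtained it for averages at any mesoscopic scale, together with a bound on the local energy. A local density estimate at the same scales was found independently in \cite{BBNY}. Armstrong and Serfaty \cite{AS} later reached the microscopic scale, in all dimensions $d\ge2$ and for varying temperature; see also \cite{Ser}.

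\paragraph{The existing proofs.}
Both \cite{Leb} and \cite{AS} descend from the macroscopic scale by a bootstrap. Each step relies on the screening procedure of \cite{SS,RS,PS}: one selects a good boundary, divides a layer along it into cells of integer charge, and solves a boundary value problem in each cell. The LDP also requires the construction of microstates of \cite{LS}.

We prove the theorem of \cite{Leb} by working at the given scale only. We use no bootstrap, no good boundaries, no cells of integer charge and no estimate on the partition function. No result of the papers above is assumed. The one substantial input is the classical LDP for the Poisson process.

\subsection{Preliminary notation and definitions}
\subsubsection{Blow-up and empirical field}
We write $\Box_L:=[-L/2,L/2]^2$, and $D(x,r)$ for a disk. Point configurations are identified with sums of Dirac masses. They form a space $\cX$, with the vague topology and the translations $\theta_z\cC:=\cC-z$. The space $\cP$ of probability measures on $\cX$ carries the weak topology, and $\cP_s$ is the closed subset of stationary ones.

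Fix $z_0\in\mathring\Sigma$ and set
\[
m:=\meq(z_0),\qquad X:=\sum_{i=1}^N\delta_{\sqrt N(x_i-z_0)},\qquad \mu(x):=\meq(z_0+x/\sqrt N).
\]
We denote by $\PP_N$ the law of $X$, and by $\E_N$ the corresponding expectation. The empirical field at scale $R$ is
\[
i_R(X):=R^{-2}\int_{\Box_R}\delta_{\theta_z(X\cap\Box_R)}\,dz\in\cP .
\]
For $0<\eta\le1$, let $\cC_\eta$ be obtained from $\cC$ by spreading each unit charge uniformly on the circle of radius $\eta$ around it. Then $g*\cC_\eta=g_\eta*\cC$ for finite $\cC$, where $g_\eta:=-\log\max(|\cdot|,\eta)$. The truncated potential of the gas is
\[
h_\eta:=g*(X_\eta-\mu),\qquad -\Delta h_\eta=2\pi(X_\eta-\mu),
\]
and $\nabla h_\eta$ is the truncated local electric field.

\subsubsection{Energy and entropy}
Fix $1<p<2$. A field $E\in L^p_{\rm loc}(\R^2,\R^2)$ is \textit{compatible} with $\cC$ if $-\dv E=2\pi(\cC-m)$. Its truncation $E_\eta:=E-\nabla(g-g_\eta)*\cC$ then satisfies $-\dv E_\eta=2\pi(\cC_\eta-m)$. The renormalized energy of $P\in\cP_s$ is defined by
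\[
\cW_\eta(E):=\limsup_{L\to\infty}\frac1{2\pi L^2}\int_{\Box_L}|E_\eta|^2+m\log\eta,\qquad
\W_m(P):=\EP\Big[\inf_E\ \limsup_{\eta\to0}\cW_\eta(E)\Big],
\]
where the infimum runs over compatible fields.\footnote{This is the usual normalization, in which the two terms diverging as $\eta\to0$ cancel. In the arXiv version of \cite{Leb} the factor $2\pi$ in front of $\log\eta$ is missing. For the same reason we put $1/2\pi$ in \eqref{control}; the bound without this factor follows for each fixed truncation radius.}

Let $\Pi^m$ be the Poisson process of intensity $m$, and $\Pi^m_S$ its restriction to $S$. With $\Ent$ the relative entropy, the specific relative entropy of $P\in\cP_s$ is
\[
\ent(P):=\lim_{L\to\infty}L^{-2}\Ent(P_{|\Box_L}\,|\,\Pi^m_{\Box_L}).
\]

\subsection{Rate function}
We set $\cF:=\frac\beta2\W_m+\ent$ on $\cP_s$, and $\cF=\ent=+\infty$ outside $\cP_s$. The value $m=0$ is allowed. In that case $\cF$ vanishes at $\delta_\emptyset$ and is infinite elsewhere.

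\subsection{Statement of the result}
\begin{theo}\label{main}
Let Assumption \ref{ass} hold, and let $\beta>0$, $z_0\in\mathring\Sigma$ and $0<\delta<1/2$.
\begin{enumerate}
\item The laws of $i_{N^\delta}(X)$ satisfy an LDP on $\cP$ at speed $N^{2\delta}$, with good rate function $\cF-\min\cF$.
\item There are $c,C>0$ such that for large $N$, outside an event of probability at most $\exp(-cN^{2\delta}/\log^{13}N)$, we have $X(\Box_{N^\delta})\le CN^{2\delta}$ and
\begin{equation}\label{control}
\frac1{2\pi}\int_{\Box_{N^\delta}}|\nabla h_\alpha|^2+X(\Box_{N^\delta})\log\alpha\le CN^{2\delta}\qquad\text{for all }\alpha\in(0,1).
\end{equation}
\end{enumerate}
\end{theo}
The second item contains the ``good control at scale $\delta$'' of \cite{Leb}. That notion asks for the same bounds outside an event which is superexponentially small at each speed $N^{2\delta'}$, $\delta'<\delta$.

\paragraph{Comments and related work.}
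Combining the displacement of one particle with the maximum principle goes back to an argument of Lieb for minimizers, reported in \cite{RNS}. At positive temperature, related arguments are Ameur's method of weighted Lagrange polynomials \cite{Am1,Am2} and Thoma's isotropic averaging \cite{Th1,Th2}. Our random displacements on circles are an instance of the latter. Exponential moments or concentration of the potential are studied in \cite{CH,PPT}, and its maximum in \cite{LLZ,Pei}. What we need, and prove in Proposition \ref{potential}, is a cruder bound which is \textit{stable under tilting}.

The idea of making fields compactly supported in order to glue them is that of \cite{SS}, and building microstates from tiles is taken from \cite{LS}. The quantity $A_L$ below is close to the superadditive energy of \cite{AS}. Lemma \ref{approx} repackages known properties of $\W_m$ from \cite{RS,PS,LS}, and we include its proof. The passage from Laplace functionals to an LDP is standard \cite{DE}.

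The argument is two-dimensional and loses powers of $\log N$, so it does not recover the microscopic results of \cite{AS}.

\subsection{Plan of the paper and sketch of the proof}
Section \ref{s:not} collects notation and standard facts. The proof then has four steps.
\begin{enumerate}
\item It suffices to compute $\E_N[e^{R^2\Phi(i_R)}]$ for bounded Lipschitz $\Phi$. Such a tilt changes by $O(1)$ when one particle moves. If the potential oscillates a lot, moving one particle gains a lot of energy. So the potential is nearly constant under every tilted measure (Section \ref{s:pot}), and only such configurations need to be considered.
\item For these configurations, a cutoff replaces the particles in $\Box_R$ by the background and releases their local energy. Another cutoff screens a sample of any process of finite energy. The leftover charge is a nonnegative measure of mass $O(R^2/\log^2N)$. We turn it into independent points, at the affordable cost $O(\log N)$ per point (Section \ref{s:en}).
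\item Exchanging the content of $\Box_R$ for such samples gives one inequality, which compares the gas with a Poisson process (Section \ref{s:comp}).
\item This inequality yields both large deviation bounds and the energy estimate (Section \ref{s:concl}).
\end{enumerate}
Section \ref{s:add} proves Lemma \ref{approx}, which concerns only the definition of $\W_m$.

\section{Notations, assumptions and standard facts}\label{s:not}
\subsection{Assumption on the potential}
\begin{assumption}\label{ass}
The function $V$ is lower semi-continuous, bounded below and finite on a set of positive capacity, and $V(x)/2-\log|x|\to+\infty$ at infinity. The equilibrium measure has a density $\meq$ which is $\kappa$-H\"older on $\Sigma$ for some $\kappa\in(0,1]$.
\end{assumption}
This is the assumption of \cite{Leb}. It is understood that \eqref{gibbs} is integrable for large $N$, so that the gas is defined. By Frostman's theorem \cite[Chap.~I]{ST}, there is a constant $c_V$ such that $\zeta:=g*\mueq+V/2-c_V$ is nonnegative a.e.\ and vanishes a.e.\ on $\Sigma$. We modify $\zeta$ on a null set so that both properties hold everywhere, and let $\zeta_N(x):=N\zeta(z_0+x/\sqrt N)$.

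Throughout, $R$ is $N^\delta$ or $2N^\delta$, the radius $\eta\in(0,1]$ is fixed, $N$ is large, and
\[
\eps:=(\log N)^{-2},\qquad Q:=\Box_R,\qquad \Lambda:=\Box_{(1+2\eps)R},\qquad B:=\Box_{3R}.
\]
Constants $C$ and terms $o(1)$ may depend on the fixed data, including $\eta$, but never on the configuration. Any negative power of $N$ is negligible compared with any power of $\eps$. In particular,
\begin{equation}\label{flat}
\zeta_N=0\quad\text{and}\quad|\mu-m|\le\eps^3\qquad\text{on }\Box_{4R}.
\end{equation}
A \textit{cutoff between $\Box_a$ and $\Box_b$} is a smooth $\chi$ with $\one_{\Box_a}\le\chi\le\one_{\Box_b}$ and $|D^j\chi|\le C(b-a)^{-j}$ for $j=1,2$. The norm $\|\cdot\|$ is that of $L^2(\R^2)$.

\subsection{Point configurations and point processes}
\paragraph{Reference measure.}
Let $\lambda$ be the measure on finite configurations given by $\frac{m^n}{n!}dx_1\cdots dx_n$ on those with $n$ points. (If $m=0$, we replace $m$ by $1$ in this formula.) It factorizes over disjoint regions, and on configurations in a bounded set $S$ it equals $e^{m|S|}\Pi^m_S$. Moreover, for $f\ge0$,
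\begin{equation}\label{split}
\iint f(\cC,U)\,d\lambda(\cC)\,d\lambda(U)=\int\sum_{U\subset X}f(X-U,U)\,d\lambda(X).
\end{equation}

\paragraph{A distance on $\cP$.}
Choose a convergence-determining sequence $(\varphi_j)_{j\ge1}$ of bounded continuous functions on $\cX$, where $\varphi_j$ depends only on the points in a square of area $v_j$. (Functions $\cC\mapsto\exp(-\int\phi\,d\cC)$ with $0\le\phi\in C_c$ will do.) Normalize them so that $|\varphi_j|\le2^{-j}/(1+v_j)$, and let $d(P,P'):=\sum_j|\EP\varphi_j-\mathbf E_{P'}\varphi_j|$. This distance induces the weak topology, and
\begin{equation}\label{onepoint}
d\big(i_R(\cC+\delta_x),i_R(\cC)\big)\le2R^{-2}\qquad\text{for all }\cC,x.
\end{equation}

\paragraph{Large deviations for the Poisson process.}
Let $m>0$. By \cite[Theorem 3.1]{GZ}, the function $\ent$ has compact sublevel sets, and under $\Pi^m$ the empirical fields satisfy an LDP at speed $R^2$ with rate function $\ent$. (The variants of $i_R$ used there are uniformly $o(1)$-close to ours for $d$.) By Varadhan's lemma \cite[Lemma 4.3.6]{DZ}, for $G$ bounded and upper semi-continuous,
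\begin{equation}\label{varadhan}
\limsup_{R\to\infty}R^{-2}\log\Pi^m\big[e^{R^2G(i_R)}\big]\le\sup(G-\ent).
\end{equation}
We also use an elementary consequence of compactness. If $I$ has compact sublevel sets, and the $G_k$ are lower semi-continuous and bounded below, then
\begin{equation}\label{dini}
G_k\uparrow G\quad\Longrightarrow\quad\inf(I+G_k)\uparrow\inf(I+G).
\end{equation}

\subsection{Finite electric systems}
Call a signed measure \textit{regular} if its total variation is at most a finite sum of uniform measures on circles plus a bounded, compactly supported density. For regular $\sigma$, let $\sD(\sigma):=\iint g(x-y)\,d\sigma\,d\sigma$. If $\sigma$ has total mass zero, then $\nabla g*\sigma$ is the orthogonal projection onto gradients of any $L^2$ field with the same divergence. Hence
\begin{equation}\label{thomson}
2\pi\sD(\sigma)=\|\nabla g*\sigma\|^2=\min\{\|F\|^2:\ -\dv F=2\pi\sigma\}.
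\end{equation}
If $\nu$ is the sum of a finite simple configuration and a regular measure, we set
\[
H(\nu):=\iint_{x\ne y}g(x-y)\,d(\nu-\mu)(x)\,d(\nu-\mu)(y)+2\int\zeta_N\,d\nu .
\]
Expanding the product shows that $H(X)$ differs from the energy in \eqref{gibbs} by a constant. So $\PP_N$ is proportional to $e^{-\beta H/2}\lambda$ on $\{|X|=N\}$.

\paragraph{Random displacements.}
Let $\nu\ge0$ be as above, let $x_1,\dots,x_n\in B$ be some of its atoms, and let $0<r\le2$. Let $\nu^{\rm disp}$ be obtained by moving these atoms to $x_j+r\omega_j$, with $\omega_j$ independent and uniform on the unit circle. Let $\nu^{\rm sm}$ be obtained by smearing them on the circles of radius $r$. Then
\begin{equation}\label{smear}
\E_\omega H(\nu^{\rm disp})=H(\nu^{\rm sm})+n\log r\le H(\nu)+\pi\|\mu\|_\infty r^2n-\sum_{i\ne j}\log^+\frac r{|x_i-x_j|}.
\end{equation}
The equality holds because a circle has self-energy $-\log r$. The inequality follows from the fact that circle averages decrease $g$, together with $g-g_r=\log^+(r/|\cdot|)$ and $\int(g-g_r)=\pi r^2/2$.

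\subsection{Renormalized energy in finite boxes}
In this subsection $m>0$. Define
\begin{align*}
A_L(\cC)&:=\min\Big\{\frac1{2\pi}\int_{\Box_L}|E|^2:\ -\dv E=2\pi(\cC_\eta-m)\text{ in }\mathring\Box_L\Big\}\\
&\phantom{:}=\sup_{\phi\in C_c^\infty(\mathring\Box_L)}\Big(2\int\phi\,d(\cC_\eta-m)-\frac1{2\pi}\|\nabla\phi\|^2\Big).
\end{align*}
The minimizer is the gradient of the Dirichlet Green potential, and the second formula shows that $A_L$ is lower semi-continuous on $\cX$. For $P\in\cP_s$, let
\[
a_\eta(P):=\sup_{L>0}L^{-2}\EP[A_L],\qquad W_\eta(P):=a_\eta(P)+m\log\eta-\pi m^2\eta^2.
\]
Restricting a field to disjoint squares gives $\EP[A_{L'}]\ge\lfloor L'/L\rfloor^2\EP[A_L]$. Thus $L^{-2}\EP[A_L]$ increases to $a_\eta(P)$ along $L=2^k$.

\begin{lem}\label{approx}
For every $P\in\cP_s$, $W_\eta(P)$ increases to $\W_m(P)$ as $\eta$ decreases to $0$.
\end{lem}
The proof is in Section \ref{s:add}. It follows that $\W_m$ is lower semi-continuous and bounded below, so $\cF$ has compact sublevel sets.

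Moreover $\min\cF<\infty$. To see this, take a uniformly shifted square grid with cells of area $1/m$. In each cell, place independently one uniform point in the concentric square of half the side. Given the shift, each cell has relative entropy $1+\log4$, so $\ent$ is finite by convexity. Solving $-\Delta u=2\pi(\delta_x-m)$ in each cell with zero normal derivative gives a compatible field of bounded renormalized energy.

\section{Preliminary considerations on the potential}\label{s:pot}
Let $T(X):=\max_Bh_\eta-\min_Bh_\eta$. For bounded measurable $\Psi$, let $\PP_N^\Psi$ be the probability measure proportional to $e^\Psi\PP_N$.

\begin{prop}\label{potential}
Suppose that $\Psi$ changes by at most $\log N$ when one particle is moved. Then
\[
\PP^\Psi_N(T>t)\le\exp\Big(-\frac{\beta t^2}{16\log N}\Big)\qquad\text{for all }t\ge C\log N.
\]
\end{prop}
\begin{proof}
We work on the Riemann sphere, so that distant particles need no separate treatment. Let $\la x\ra:=(1+|x|^2)^{1/2}$, and let $[x,y]:=|x-y|/(\la x\ra\la y\ra)\le1$ be the chordal distance. A chordal ball of radius $r$ has measure $\pi r^2$ for $\la y\ra^{-4}dy$. In this proof $x_1,\dots,x_N$ are the points of $X$, which we may assume distinct. Set
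\[
u(z):=-\sum_j\log[z,x_j]+\int\log[z,y]\,d\mu(y),\qquad u_i(z):=u(z)+\log[z,x_i].
\]
The function $u_i$ does not depend on $x_i$. By neutrality, $u=g*(X-\mu)+c_X$ with $c_X$ independent of $z$. In particular $u$ is subharmonic on the sphere minus $X$, and $\bar u:=h_\eta+c_X\le u$. As a function of $x_i$, the density of $\PP_N$ is proportional to
\begin{equation}\label{cond}
e^{-\beta u_i(x_i)}\gamma(x_i),\qquad\gamma(x):=\la x\ra^{-\beta}e^{-\beta\zeta_N(x)}.
\end{equation}
By \eqref{flat}, $\gamma\ge N^{-\beta/2}$ on $\Box_{4R}$. Also $\int\gamma\le CN$. Indeed, if \eqref{gibbs} is integrable for $N_0$, then Fubini's theorem and $\zeta=V/2-\log|\cdot|+O(1)$ at infinity show that $\la\cdot\ra^{-\beta}e^{-\beta N_0\zeta}$ is integrable. The claim follows by rescaling, since $\zeta\ge0$.

\step{1}{The potential is nowhere much higher than at the particles}
Let $M:=\max_iu_i(x_i)$ and $a:=N^{-3}$. The real polynomial
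\[
p_i(r):=r\prod_{j\ne i}\Big(1-\frac r{[x_i,x_j]}\Big)
\]
has degree $N$ and $p_i'(0)=1$. Markov's inequality \cite[Theorem 5.1.8]{BE} states that $\max|p'|\le2N^2a^{-1}\max|p|$ on $[0,a]$ for every polynomial of degree at most $N$. So there is $r_i\in(0,a]$ with $|p_i(r_i)|\ge a/(2N^2)$. On the circle $[z,x_i]=r_i$, the triangle inequality gives
\[
\prod_j[z,x_j]\ge r_i\prod_{j\ne i}\big|[x_i,x_j]-r_i\big|\ge\frac1{2N^5}\prod_{j\ne i}[x_i,x_j].
\]
Since $\mu\le CN^2\la\cdot\ra^{-4}$, the function $\int\log[\cdot,y]\,d\mu(y)$ is $CN^2$-Lipschitz for the chordal distance. Hence $u\le M+C\log N$ on each of the $N$ circles. By the maximum principle, this bound holds outside the $N$ chordal balls that they enclose.

On $\Box_{4R}$ we have $\la\cdot\ra^4\le N^2$, so these balls cover a Euclidean area at most $\pi N^{-3}$ of that square. Every point of $B$ is therefore within distance $1/N$ of a point outside the balls. As $\bar u\le u$ and $\bar u$ is $CN$-Lipschitz, we obtain
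\begin{equation}\label{max}
\max_B\bar u\le M+C\log N.
\end{equation}

\step{2}{Moving the highest particle to the lowest place}
Let $i$ attain $M$, and let $y_0$ minimize $\bar u$ on $B$. For $1\le r\le2$ we have $g_r\le g_\eta$, so the mean of $u$ on $\partial D(y_0,r)$ is at most $\bar u(y_0)+C$. Since $u_i\le u$, \eqref{max} shows that the mean of $u_i$ on the annulus $1\le|y-y_0|\le2$ is at most $u_i(x_i)-T(X)+C\log N$.

Let $q$ be the density of $\PP^\Psi_N$ on $(\R^2)^N$, and let $X^{i,y}$ be $X$ with $x_i$ replaced by $y$. From \eqref{cond}, Jensen's inequality on the annulus and the assumption on $\Psi$, we get
\begin{equation}\label{move}
q(X)\le N^Ce^{-\beta T(X)}\sum_{i=1}^N\gamma(x_i)\int_{\Box_{4R}}q(X^{i,y})\,dy.
\end{equation}

\step{3}{Conclusion}
For any $x$, the oscillation of $g_\eta(\cdot-x)$ on $B$ is at most $\log(1+5R/\eta)\le\log N$. Hence $T(X^{i,y})\ge T(X)-2\log N$. Integrating \eqref{move} over $\{T>t\}$ and using $\int\gamma\le CN$ yields
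\[
\PP_N^\Psi(T>t)\le N^Ce^{-\beta t}\,\PP_N^\Psi(T>t-2\log N).
\]
Apply this at $t,\ t-2\log N,\dots$, as long as the level is at least $t/2$. There are at least $t/(4\log N)$ steps. Each one contributes a factor at most $e^{-\beta t/4}$, provided $t/\log N$ is large enough.
\end{proof}

We define the good event
\[
\cG:=\{T\le\eps^3R\}.
\]
If $\Phi$ is bounded and Lipschitz on $\cP$, then by \eqref{onepoint} the proposition applies to $\Psi=R^2\Phi(i_R)$ for large $N$, and
\begin{equation}\label{good}
\PP_N^\Psi(\cG^c)\le\exp(-cR^2/\log^{13}N).
\end{equation}
For $\phi\in C_c^\infty(B)$, integration by parts gives $|\int\phi\,d(X_\eta-\mu)|\le T\|\Delta\phi\|_{L^1}$. Taking a cutoff between $\Box_{(1+3\eps)R}$ and $\Box_{(1+4\eps)R}$, we find
\begin{equation}\label{count}
X(\Lambda)\le mR^2+C\eps R^2\qquad\text{on }\cG.
\end{equation}

\section{Three local operations}\label{s:en}
\subsection{Emptying a square}
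The local energy that we use is the nonnegative quantity
\[
\cE(X):=\frac{1-2\eps}{2\pi}\int_Q|\nabla h_\eta|^2+\sum_{x\ne x'\in X\cap Q}\log^+\frac\eta{|x-x'|}.
\]

\begin{lem}\label{empty}
Let $X\in\cG$, $Y:=X\cap\Lambda^c$ and $n:=X(\Lambda)$. There is a regular measure $\nu^\circ\ge0$ of mass $n$, supported in $\Box_{2R}$, with $\nu^\circ\ge(m-\eps^2)\one_Q$ and the following property. If $F\in L^2$ vanishes outside $Q$ and $-\dv F=2\pi\sigma$ in $\R^2$ with $\sigma$ regular, then
\[
H(Y+\nu^\circ+\sigma)+n\log\eta\le H(X)-\cE(X)+\frac{1+2\eps}{2\pi}\|F\|^2+\pi\|\mu\|_\infty\eta^2n+C\eps R^2.
\]
\end{lem}
\begin{proof}
Let $\nu:=(X\cap\Lambda)_\eta$, let $\chi$ be a cutoff between $Q$ and $\Box_{(1+\eps)R}$, and let $h:=h_\eta-h_\eta(0)$. Near the support of $\chi$ we have $|h|\le\eps^3R$, and $h$ equals $g*(Y+\nu-\mu)$ up to a constant. In particular $-\Delta h=2\pi(\nu-\mu)$ there.

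\step{1}{Definition of $\nu^\circ$}
The excess of charge
\[
b:=\int\chi\,d(\nu-\mu)=-\frac1{2\pi}\int h\Delta\chi
\]
satisfies $|b|\le C\eps^2R$ and $b\ge-\int\chi\mu$. Let $\tau:=b\chi/\int\chi$ if $b\ge0$, and $\tau:=b\chi\mu/\int\chi\mu$ if $b<0$. Then $\chi\mu+\tau\ge0$ and $|\tau|\le C$. If $m>0$, we even have $|\tau|\le C/R$. By \eqref{flat}, the measure
\[
\nu^\circ:=(1-\chi)\nu+\chi\mu+\tau
\]
has the required mass, support and lower bound. The measure $\sigma':=\nu^\circ-\nu+\sigma=\sigma+\tau-\chi(\nu-\mu)$ has mass zero, and
\begin{equation}\label{expand}
H(Y+\nu^\circ+\sigma)-H(Y+\nu)=2\int h\,d\sigma'+\sD(\sigma').
\end{equation}

\step{2}{The linear term}
Integrating by parts,
\[
2\pi\int h\,d\sigma'=\int F\cdot\nabla h-\int\chi|\nabla h|^2+\frac12\int h^2\Delta\chi+2\pi\int h\tau .
\]
The last two terms are $O(\eps^5R^2)$.

\step{3}{The quadratic term}
Let $e:=\tau+\frac1{2\pi}h\Delta\chi$, so that $\int e=0$, $|e|\le C$ and $\|e\|_{L^1}\le C\eps^2R$. Since $\chi\Delta h=\dv(\chi\nabla h-h\nabla\chi)+h\Delta\chi$, we have
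\[
2\pi\sigma'=-\dv(F-\chi\nabla h+G),\qquad G:=h\nabla\chi+\nabla g*e.
\]
Here $\|h\nabla\chi\|^2\le C\eps^5R^2$. Splitting the kernel at distance $1$ gives $\sD(e)\le C\|e\|_{L^1}(1+\|e\|_{L^1}\log N)\le C\eps^2R^2$. So $\|G\|\le C\eps R$. By \eqref{thomson} and $\chi=1$ on $Q$,
\begin{align*}
2\pi\sD(\sigma')&\le(1+\eps)\|F-\chi\nabla h\|^2+(1+\eps^{-1})\|G\|^2\\
&\le(1+2\eps)\Big(\|F\|^2+\int\chi|\nabla h|^2\Big)-2\int F\cdot\nabla h+C\eps R^2.
\end{align*}
The terms $\int F\cdot\nabla h$ cancel in \eqref{expand}, which is therefore at most
\[
\frac{1+2\eps}{2\pi}\|F\|^2-\frac{1-2\eps}{2\pi}\int_Q|\nabla h|^2+C\eps R^2.
\]
It remains to bound $H(Y+\nu)+n\log\eta$ by \eqref{smear}.
\end{proof}

\subsection{Screening by a cutoff}
\begin{lem}\label{screen}
Let $m>0$, let $L$ be large and $\ell:=L^{3/4}$. Assume $A_L(\cC)\le L^{9/4}$ and set $\xi:=\cC\cap\Box_{L-3\ell}$. Then $|\xi|\ge mL^2-CL^{7/4}$. Moreover there is a field $F$ vanishing outside $\Box_L$ such that $-\dv F=2\pi\sigma$ in $\R^2$, with $\sigma$ regular and
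\[
\sigma\ge\xi_\eta-(m+CL^{-1/8})\one_{\Box_L},\qquad\frac1{2\pi}\|F\|^2\le(1+CL^{-1/4})A_L(\cC).
\]
\end{lem}
\begin{proof}
Let $E$ be the minimizer for $A_L(\cC)$, extended by zero, so that $\|E\|\le CL^{9/8}$. Testing its equation against a cutoff between $\Box_{L-5\ell}$ and $\Box_{L-4\ell}$ gives $|\xi|\ge m(L-5\ell)^2-CL^{1/8}\|E\|$. This is the first claim.

Let $\psi$ be a cutoff between $\Box_{L-2\ell}$ and $\Box_{L-\ell}$, and $q:=\frac1{2\pi}\nabla\psi\cdot E$. Then $-\dv(\psi E)=2\pi(\psi(\cC_\eta-m)-q)$ and $\|q\|\le C\|E\|/\ell$. Let $\bar q$ be the average of $q$ over disks of radius $r:=L^{1/2}$. We have $|\bar q|\le\|q\|/r\le CL^{-1/8}$, and
\[
q-\bar q=\dv G,\qquad G(x):=\frac1{\pi r^2}\int_{D(0,r)}\int_0^1y\,q(x-ty)\,dt\,dy .
\]
Both $\bar q$ and $G$ vanish outside $\Box_L$, and $\|G\|\le r\|q\|\le CL^{-1/4}\|E\|$. Take $F:=\psi E-2\pi G$. Then $\sigma=\psi(\cC_\eta-m)-\bar q$, and $\psi\cC_\eta\ge\xi_\eta$.
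\end{proof}

\subsection{Turning the leftover charge into points}
For a simple configuration $\cC$ with at most $N$ points, let
\[
J(\cC):=\int_{U\subset B,\ |U|=N-|\cC|}e^{-\frac\beta2H(\cC+U)}\,d\lambda(U).
\]
\begin{lem}\label{fill}
If $\rho\ge0$ is regular, supported in $\Box_{2R}$ and of mass $k=N-|\cC|$, then
\[
\log J(\cC)\ge-\tfrac\beta2H(\cC+\rho)-Ck\log N.
\]
\end{lem}
\begin{proof}
We may assume $k\ge1$. If $U$ consists of $k$ independent points of law $\rho/k$, then
\[
\E H(\cC+U)=H(\cC+\rho)-\sD(\rho)/k\le H(\cC+\rho)+k\log(3R).
\]
Move each of these points by an independent uniform vector of the unit disk. By \eqref{smear}, applied to one point at a time, the mean of $H$ increases by at most $Ck$. The new points lie in $B$, and their joint density is at most $1$. Jensen's inequality and $m^k/k!\ge N^{-Ck}$ conclude the proof.
\end{proof}

\section{Comparison with the Poisson process}\label{s:comp}
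For $P\in\cP_s$, let $P^\eta$ be obtained by moving each point $x$ to $x+\eta\omega_x$, with independent uniform directions. Clearly $P^\eta\to P$ as $\eta\to0$.

\subsection{Generating microstates}
Let $s:=1+\eps$. Dilating a sample by $s$ will lower its density slightly, and this leaves room for all the errors on the background. For a configuration $\xi$, we write $\xi'$ for the random configuration $\{s(x+\eta\omega_x):x\in\xi\}$.

\begin{lem}\label{micro}
Let $m>0$, and let $P\in\cP_s$ have $a_\eta(P)$ and $\ent(P)$ finite. There are a set $S\subset\Box_{R/s-2}$ of area $R^2(1-o(1))$, a random configuration $\xi$ in $S$ and a random number $\mathcal A\ge0$ such that:
\begin{enumerate}
\item $\Ent(\mathrm{Law}(\xi)\,|\,\Pi^m_S)\le R^2(\ent(P)+o(1))$ and $\E\mathcal A\le R^2(a_\eta(P)+o(1))$.
\item Almost surely $|\xi|\ge mR^2-C\eps R^2$, and there is $F$ vanishing outside $Q$ with $\frac1{2\pi}\|F\|^2\le\mathcal A$ and $-\dv F=2\pi\sigma$, where $\sigma$ is regular and $\sigma\ge(s\xi)_{s\eta}-(m-\eps^2)\one_Q$.
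\item $i_R(\xi')\to P^\eta$ in probability.
\end{enumerate}
\end{lem}
\begin{proof}
Divide $\Box_{R/s}$ into $K^2$ squares of side $L$, with $K:=\lfloor\sqrt R\rfloor$. The \textit{core} of such a tile is the concentric square of side $L-3L^{3/4}$, and $S$ is the union of the cores. By Markov's inequality, $p:=P(A_L>L^{9/4})\le a_\eta(P)L^{-1/4}\to0$. Let $\cC^1,\dots,\cC^{K^2}$ be independent, with law $P$ conditioned on $\{A_L\le L^{9/4}\}$. Translate $\cC^j$ to the center of the $j$-th tile and keep its points in the core. This defines $\xi$. Let $\mathcal A:=(1+CL^{-1/4})\sum_jA_L(\cC^j)$.

\step{1}{Energy and entropy}
The conditioning lowers the mean of $A_L$, which gives the bound on $\E\mathcal A$. Let $f$ and $\tilde f$ be the densities, with respect to the Poisson process in a core, of $P$ and of the conditioned law. Then $\tilde f\le f/(1-p)$, so
\[
\int\tilde f\log\tilde f\le\frac1{1-p}\Big(\int f\log f+1\Big)-\log(1-p)=L^2(\ent(P)+o(1)).
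\]
Summing over the independent tiles proves the first item.

\step{2}{The field}
Apply Lemma \ref{screen} in each tile, and let $F_0$ be the sum of the resulting fields. The field $F(x):=s^{-1}F_0(x/s)$ has the same norm, and its charge is at least $(s\xi)_{s\eta}-s^{-2}(m+CL^{-1/8})\one_Q$. For large $N$ we have $s^{-2}(m+CL^{-1/8})\le m-\eps^2$. Also $|\xi|\ge s^{-2}R^2(m-CL^{-1/4})$. This proves the second item.

\step{3}{The empirical field}
Let $\varphi$ be bounded, continuous and local. Discard those $z\in Q$ which are not inside a dilated core, at a large enough fixed distance from its boundary. They form a proportion $o(1)$ of $Q$. For the other $z$, the variable $\varphi(\theta_z\xi')$ depends on one tile only. By stationarity, its mean is within $2p\|\varphi\|_\infty$ of $\int\varphi(s\cC)\,dP^\eta(\cC)$, which tends to $\int\varphi\,dP^\eta$. So $\int\varphi\,di_R(\xi')$ is, up to $o(1)$, an average of $K^2$ independent bounded variables whose means tend to $\int\varphi\,dP^\eta$. Chebyshev's inequality gives the third item.
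\end{proof}

\subsection{The comparison inequality}
\begin{prop}\label{compare}
Let $m>0$, let $P$ be as in Lemma \ref{micro}, and let $\Phi$ be bounded and Lipschitz on $\cP$. Then, uniformly over measurable $f\ge0$,
\begin{equation}\label{comp}
\E_N\Big[\one_\cG\,e^{\frac\beta2\cE(X)}f(X\cap Q)\Big]\le\Pi^m_Q[f]\;\E_N\big[e^{R^2\Phi(i_R)}\big]\;e^{R^2(\Gamma+o(1))},
\end{equation}
where $\Gamma:=\frac\beta2a_\eta(P)+\ent(P)-\Phi(P^\eta)+c_0\eta^2$ and $c_0:=\frac\beta2\pi m\|\meq\|_\infty$.

If $m=0$, the left-hand side of \eqref{comp} is at most $e^{CR^2}\Pi^1_Q[f]$.
\end{prop}
\begin{proof}
Let $\Psi:=R^2\Phi(i_R)$ and $Z(\Psi):=\int_{|X|=N}e^{\Psi-\beta H/2}d\lambda$. Let $k_N:=C_0\eps R^2$ with $C_0$ a large constant, so that $k_N\log N=o(R^2)$. For a configuration $Y$ in $\Lambda^c$, define
\[
I(Y):=\int_{\cC\subset Q,\ 0\le N-|Y|-|\cC|\le k_N}e^{\Psi(\cC)}J(Y+\cC)\,d\lambda(\cC).
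\]

\step{1}{The integral of $I$}
In $\int I\,d\lambda$ we integrate over triples $(Y,\cC,U)$ with $|U|\le k_N$. Given $X'=Y+\cC+U$, such a triple is determined by $U\subset X'$, for which there are at most $(N+1)^{k_N}$ choices. By \eqref{onepoint}, $\Psi(\cC)\le\Psi(X')+Ck_N$. Hence \eqref{split} yields
\begin{equation}\label{intI}
\int_{Y\subset\Lambda^c}I(Y)\,d\lambda(Y)\le e^{o(R^2)}Z(\Psi).
\end{equation}

\step{2}{Exchanging the content of $Q$}
Let $X\in\cG$, and take $Y,n,\nu^\circ$ from Lemma \ref{empty} and $\xi,\mathcal A,F,\sigma$ from Lemma \ref{micro}. The lower bounds on $\nu^\circ$ and $\sigma$ show that
\[
\rho:=\nu^\circ+\sigma-(s\xi)_{s\eta}\ge0 .
\]
Its mass is the integer $k=n-|\xi|=N-|Y|-|\xi|$. By \eqref{count} and Lemma \ref{micro}, we have $k\le k_N$ if $C_0$ is large enough. The equality in \eqref{smear} gives
\[
\E_\omega H(Y+\xi'+\rho)=H(Y+\nu^\circ+\sigma)+|\xi|\log(s\eta),
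\]
and $|\xi|\log(s\eta)=n\log\eta+O(\eps R^2)$. We combine this with Lemmas \ref{empty} and \ref{fill} and with \eqref{count}. For almost every $(\xi,\mathcal A)$ we obtain, with a deterministic error,
\begin{equation}\label{exchange}
\E_\omega\log J(Y+\xi')\ge-\tfrac\beta2\big(H(X)-\cE(X)+(1+2\eps)\mathcal A\big)-c_0\eta^2R^2-o(R^2).
\end{equation}

\step{3}{A lower bound on $I$}
For each direction $\omega$, the map $x\mapsto s(x+\eta\omega)$ sends $S$ into $Q$ and has Jacobian $s^2\ge1$. Therefore
\[
I(Y)\ge e^{m|S|}\int\one_{\{0\le N-|Y|-|\xi|\le k_N\}}\,\E_\omega\big[e^{\Psi(\xi')}J(Y+\xi')\big]\,d\Pi^m_S(\xi).
\]
Apply Jensen's inequality in $\omega$. Then apply the inequality $\log\int e^\phi d\Pi\ge\int\phi\,d\Pi'-\Ent(\Pi'|\Pi)$, with $\Pi=\Pi^m_S$ and $\Pi'$ the law of the configuration $\xi$ of Lemma \ref{micro}. That lemma gives $\E\Psi(\xi')=R^2(\Phi(P^\eta)+o(1))$, as well as bounds on the entropy and on $\E\mathcal A$. With \eqref{exchange} we get
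\begin{equation}\label{pointwise}
e^{-\frac\beta2(H(X)-\cE(X))}\le I(X\cap\Lambda^c)\,e^{R^2(\Gamma-m+o(1))}\qquad\text{uniformly for }X\in\cG.
\end{equation}

\step{4}{Conclusion}
Multiply \eqref{pointwise} by $f(X\cap Q)$ and integrate over $\cG$ against $\lambda$. On the right-hand side we drop all constraints, and the integral factorizes. The region $Q$ contributes $e^{mR^2}\Pi^m_Q[f]$, the region $\Lambda\setminus Q$ contributes $e^{m|\Lambda\setminus Q|}=e^{o(R^2)}$, and $\Lambda^c$ is handled by \eqref{intI}. Dividing by $Z(0)$ gives \eqref{comp}.

If $m=0$, take $\Phi=0$, $\xi=\emptyset$, $F=0$ and $\rho=\nu^\circ$, whose mass is at most $k_N$ by \eqref{count}. Step 2 gives $I(Y)\ge J(Y)\ge e^{-\frac\beta2(H(X)-\cE(X))-o(R^2)}$, and we integrate in the same way.
\end{proof}

\section{Conclusion}\label{s:concl}
\subsection{Proof of the large deviation principle}
Let $R=N^\delta$ and $\cL_N(\Phi):=R^{-2}\log\E_N[e^{R^2\Phi(i_R)}]$. We claim that for every bounded Lipschitz $\Phi$,
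\begin{equation}\label{laplace}
\lim_{N\to\infty}\cL_N(\Phi)=\sup(\Phi-\cF)+\min\cF.
\end{equation}
By \eqref{good}, inserting $\one_\cG$ in the expectation changes $\cL_N(\Phi)$ by $o(1)$. If $m=0$, then \eqref{count} and \eqref{onepoint} give $d(i_R(X),\delta_\emptyset)\le C\eps$ on $\cG$, and \eqref{laplace} follows. We assume $m>0$ in Steps 1 and 2.

\step{1}{Lower bound on the local energy}
For $L,M>0$, the function $G_{L,M}(P):=L^{-2}\EP[\min(A_L,M)]$ is bounded and lower semi-continuous on $\cP$. Let $z\in\Box_{R-L-2}$. By \eqref{flat}, adding a field of size $O(L\eps^3)$ to $\nabla h_\eta(z+\cdot)$ makes it admissible for $A_L(\theta_z(X\cap Q))$. Thus
\[
\min\big(A_L(\theta_z(X\cap Q)),M\big)\le\frac1{2\pi}\int_{z+\Box_L}|\nabla h_\eta|^2+o(1).
\]
Averaging in $z$ gives, uniformly in $X$,
\begin{equation}\label{lower}
\cE(X)\ge R^2\big(G_{L,M}(i_R(X))-o(1)\big).
\end{equation}

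\step{2}{Comparing two tilts}
Let $\Phi_1,\Phi_2$ be bounded and Lipschitz, and let $\cF(P)<\infty$. By Lemma \ref{approx}, $a_\eta(P)$ is finite. Apply \eqref{comp} with $\Phi=\Phi_2$ and $f=\exp\big(R^2(\Phi_1-\frac\beta2G_{L,M})(i_R)\big)$. Using \eqref{lower} on the left and \eqref{varadhan} on the right, we get
\begin{multline*}
\limsup_{N\to\infty}\big(\cL_N(\Phi_1)-\cL_N(\Phi_2)\big)\le\sup_{\cP_s}\big(\Phi_1-\tfrac\beta2G_{L,M}-\ent\big)\\+\tfrac\beta2a_\eta(P)+\ent(P)-\Phi_2(P^\eta)+c_0\eta^2.
\end{multline*}
Let $M\to\infty$ and then $L=2^k\to\infty$. By \eqref{dini}, this replaces $G_{L,M}$ by $a_\eta$. We may then replace both occurrences of $a_\eta$ by $W_\eta$, since the added constants cancel. The left-hand side does not depend on $\eta$, so we let $\eta\to0$, using Lemma \ref{approx} and \eqref{dini}. Optimizing over $P$, we arrive at
\[
\limsup_{N\to\infty}\big(\cL_N(\Phi_1)-\cL_N(\Phi_2)\big)\le\sup(\Phi_1-\cF)-\sup(\Phi_2-\cF).
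\]
The choices $(\Phi_1,\Phi_2)=(\Phi,0)$ and $(0,\Phi)$ give the two halves of \eqref{laplace}.

\step{3}{From \eqref{laplace} to the LDP}
Write $\bar\cF:=\cF-\min\cF$, which has compact sublevel sets. For a nonempty closed set $A$, take $\Phi=-M\min(1,d(\cdot,A))$ in \eqref{laplace} and let $M\to\infty$. By \eqref{dini},
\[
\limsup_{N\to\infty}R^{-2}\log\PP_N(i_R\in A)\le-\inf_A\bar\cF.
\]
For the lower bound, let $r>0$ and $\bar\cF(P)<M$, and take $\Phi=-M\min(1,d(\cdot,P)/r)$. Then
\[
\PP_N\big(d(i_R,P)<r\big)+e^{-MR^2}\ge e^{R^2\cL_N(\Phi)}\ge e^{-R^2(\bar\cF(P)+o(1))}.
\]
This proves the first item of Theorem \ref{main}.\qed

\subsection{Proof of the energy bound}
Take $R=2N^\delta$, $\eta=1$ and $Q':=\Box_{N^\delta}$. The bound on $X(Q')$ follows from \eqref{good} and \eqref{count}. Let
\[
\mathcal B(X):=\sum_{x\in X\cap Q}\log^+\frac1{\dist(x,\partial Q')}.
\]
For a Poisson process of fixed intensity, the mean of $e^{\mathcal B/2}$ is at most $e^{CR}$. Apply Proposition \ref{compare} with $\Phi=0$ and $f=e^{\mathcal B/2}$ (and any $P$ with $\cF(P)<\infty$, if $m>0$). By Markov's inequality and \eqref{good}, outside an event of the required probability we have
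\begin{equation}\label{EB}
\cE(X)+\mathcal B(X)\le CR^2.
\end{equation}

It remains to pass from the radius $1$ to all radii $\alpha<1$, which is deterministic. Let $b(x):=1+\|\nabla h_1\|_{L^2(D(x,5))}$. We have
\[
X(D(x,3))\le Cb(x),\qquad\sup_{D(x,1)}|\nabla h_1|\le Cb(x).
\]
The first bound comes from testing $-\Delta h_1=2\pi(X_1-\mu)$ against a bump function. For the second, subtract from $\nabla h_1$ the fields of the particles and of the background in $D(x,3)$. These are bounded by $Cb(x)$, and the remainder is harmonic in $D(x,2)$. Let $X':=X\cap\Box_{N^\delta+2}$. Grouping its points by unit squares, the first bound gives
\[
\sum_{x\in X'}b(x)\le C\Big(R^2+\int_Q|\nabla h_1|^2\Big).
\]
On $Q'$ we have $\nabla h_\alpha=\nabla h_1+\sum_{x\in X'}v_x$, where $|v_x(y)|=|y-x|^{-1}\one_{\{\alpha<|y-x|<1\}}$. The integral $\frac1{2\pi}\int_{Q'}|v_x|^2$ is at most $-\log\alpha$ if $x\in Q'$, and at most $\log^+(1/\dist(x,\partial Q'))$ otherwise. The cross terms satisfy
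\[
\int|v_x||\nabla h_1|\le Cb(x),\qquad\int|v_x||v_{x'}|\le C\Big(1+\log^+\frac1{|x-x'|}\Big)\one_{\{|x-x'|\le2\}}.
\]
Expanding the square, the left-hand side of \eqref{control} is at most $C(R^2+\cE(X)+\mathcal B(X))$, with $C$ independent of $\alpha$. In view of \eqref{EB}, the proof of Theorem \ref{main} is complete.\qed

\section{Additional proofs}\label{s:add}
\begin{proof}[Proof of Lemma \ref{approx}]
Write $\cW'_\eta(E):=\cW_\eta(E)-\pi m^2\eta^2$. We use the ergodic theorem in the following form: for measurable $f\ge0$, the averages of $f(\theta_z\cC)$ over $z\in\Box_L$ converge $P$-a.s.\ to a limit with mean $\EP[f]$.

\step{1}{For compatible $E$ and $\alpha<\eta$, we have $\cW'_\eta(E)\le\cW'_\alpha(E)$}
We may assume $\|E_\alpha\|_{L^2(\Box_L)}=O(L)$. Let $\chi$ be a cutoff between $\Box_L$ and $\Box_{L+\sqrt L}$. Testing the equation of $E_\alpha$ against $\chi$ gives $\cC(\Box_L)\sim mL^2$. Testing it against bump functions gives $\cC(D(x,1))\le C(1+\|E_\alpha\|_{L^2(D(x,3))})$. So the function $v:=(g_\alpha-g_\eta)*\cC\ge0$ and its gradient $\nabla v=E_\alpha-E_\eta$ are $O(L)$ in $L^2(\Box_L)$. Integrating by parts,
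\[
\int\chi\big(|E_\alpha|^2-|E_\eta|^2\big)=\int\chi\nabla v\cdot(E_\alpha+E_\eta)=2\pi\int\chi v\,d(\cC_\alpha+\cC_\eta-2m)+O(L^{3/2}).
\]
We have $v\ge\log(\eta/\alpha)$ on the support of $\cC_\alpha$, and $\int(g_\alpha-g_\eta)=\frac\pi2(\eta^2-\alpha^2)$. The right-hand side is thus at least $2\pi L^2\big(m\log(\eta/\alpha)-\pi m^2(\eta^2-\alpha^2)-o(1)\big)$, which proves the claim.

\step{2}{Upper bound on $W_\eta$}
For compatible $E$ we have $A_L(\theta_z\cC)\le\frac1{2\pi}\int_{z+\Box_L}|E_\eta|^2$. Averaging in $z$, the ergodic theorem and Step 1 give
\begin{equation}\label{Wup}
W_\eta(P)\le\EP\big[\inf_E\cW'_\eta(E)\big]\le\W_m(P).
\end{equation}

\step{3}{A stationary field for each radius}
Suppose $a_\alpha(P)<\infty$. We claim that there is $e_\alpha\in L^2(P;\R^2)$ with $\EP|e_\alpha|^2\le2\pi a_\alpha(P)$ such that, $P$-a.s.,
\begin{equation}\label{stat}
-\dv_x\,e_\alpha(\theta_x\cC)=2\pi(\cC_\alpha-m).
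\end{equation}
Let $E^L_\cC$ be the minimizer for $A_L(\cC)$ with radius $\alpha$, and let $\chi$ be a cutoff between $\Box_{L-2\sqrt L}$ and $\Box_{L-\sqrt L}$. Set
\[
e^L(\cC):=\frac1{\int\chi}\int\chi(z)E^L_{\theta_{-z}\cC}(z)\,dz,\qquad r^L(\cC):=\frac1{\int\chi}\int\nabla\chi(z)\cdot E^L_{\theta_{-z}\cC}(z)\,dz.
\]
Then $e^L(\theta_x\cC)=(\int\chi)^{-1}\int(\chi E^L_{\theta_y\cC})(x-y)\,dy$, and so
\[
-\dv_x\,e^L(\theta_x\cC)=2\pi(\cC_\alpha-m)-r^L(\theta_x\cC).
\]
By the Cauchy--Schwarz inequality and stationarity, $\EP|e^L|^2\le2\pi a_\alpha(P)(1+o(1))$ and $\EP|r^L|^2\to0$. For $\phi\in C_c^\infty$, the map $e\mapsto\int\nabla\phi(x)\cdot e(\theta_x\cC)\,dx$ is continuous on $L^2(P)$. Hence any weak limit point $e_\alpha$ of $e^L$ satisfies \eqref{stat}.

\step{4}{Conclusion}
The field $E(x):=e_\alpha(\theta_x\cC)+\nabla(g-g_\alpha)*\cC(x)$ is compatible with $\cC$. Its truncations are $E_\eta(x)=e_{\alpha,\eta}(\theta_x\cC)$, where $e_{\alpha,\eta}(\cC):=e_\alpha(\cC)+\nabla(g_\eta-g_\alpha)*\cC(0)$. For $\alpha<\eta$, the ergodic theorem and Step 1 give
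\begin{equation}\label{Wmono}
\frac1{2\pi}\EP|e_{\alpha,\eta}|^2+m\log\eta-\pi m^2\eta^2=\EP[\cW'_\eta(E)]\le\EP[\cW'_\alpha(E)]\le W_\alpha(P).
\end{equation}
Together with \eqref{Wup}, this shows $W_\eta(P)\le W_\alpha(P)$. Let $W:=\lim_{\alpha\to0}W_\alpha(P)\le\W_m(P)$. It remains to prove $\W_m(P)\le W$ when $W$ is finite.

By \eqref{Wmono}, $e_{\alpha,1}$ converges weakly in $L^2(P)$ along a sequence $\alpha\to0$. The difference $e_{\alpha,\eta}-e_{\alpha,1}$ does not depend on $\alpha$. So along the same sequence $e_{\alpha,\eta}$ converges weakly for every $\eta$, and the limits give the truncations of a single compatible field $E^*$. By \eqref{Wmono} and lower semi-continuity of the norm, $\EP[\cW'_\eta(E^*)]\le W$ for every $\eta$. Step 1 and monotone convergence yield $\W_m(P)\le W$.
\end{proof}

\begin{thebibliography}{BBNY17}
\bibitem[Ame18]{Am1} Y. Ameur. Repulsion in low temperature $\beta$-ensembles. \textit{Comm. Math. Phys.} 359 (2018). arXiv:1701.04796.
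\bibitem[Ame21]{Am2} Y. Ameur. A localization theorem for the planar Coulomb gas in an external field. \textit{Electron. J. Probab.} 26 (2021). arXiv:1907.00923.
\bibitem[AS21]{AS} S. Armstrong and S. Serfaty. Local laws and rigidity for Coulomb gases at any temperature. \textit{Ann. Probab.} 49 (2021). arXiv:1906.09848.
\bibitem[BBNY17]{BBNY} R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau. Local density for two-dimensional one-component plasma. \textit{Comm. Math. Phys.} 356 (2017). arXiv:1510.02074.
\bibitem[BE95]{BE} P. Borwein and T. Erd\'elyi. \textit{Polynomials and Polynomial Inequalities}. Springer, 1995.
\bibitem[CH25]{CH} A. Cohen and F. Hern\'andez. A simple bound on fluctuations in the 3D Coulomb gas. arXiv:2510.27129.
\bibitem[DE97]{DE} P. Dupuis and R. S. Ellis. \textit{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.
\bibitem[DZ98]{DZ} A. Dembo and O. Zeitouni. \textit{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
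\bibitem[GZ93]{GZ} H.-O. Georgii and H. Zessin. Large deviations and the maximum entropy principle for marked point random fields. \textit{Probab. Theory Related Fields} 96 (1993), 177--204.
\bibitem[Leb17]{Leb} T. Lebl\'e. Local microscopic behavior for 2D Coulomb gases. \textit{Probab. Theory Related Fields} 169 (2017). arXiv:1510.01506.
\bibitem[LLZ23]{LLZ} G. Lambert, T. Lebl\'e and O. Zeitouni. Law of large numbers for the maximum of the two-dimensional Coulomb gas potential. arXiv:2303.09912.
\bibitem[LS17]{LS} T. Lebl\'e and S. Serfaty. Large deviation principle for empirical fields of Log and Riesz gases. \textit{Invent. Math.} 210 (2017).
\bibitem[Pei24]{Pei} L. Peilen. On the maximum of the potential of a general two-dimensional Coulomb gas. arXiv:2403.00670.
\bibitem[PPT25]{PPT} D. Padilla-Garza, L. Peilen and E. Thoma. Poisson statistics for Coulomb gases at intermediate temperature regimes. arXiv:2507.08198.
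\bibitem[PS17]{PS} M. Petrache and S. Serfaty. Next order asymptotics and renormalized energy for Riesz interactions. \textit{J. Inst. Math. Jussieu} 16 (2017).
\bibitem[RNS15]{RNS} S. Rota Nodari and S. Serfaty. Renormalized energy equidistribution and local charge balance in 2D Coulomb systems. \textit{Int. Math. Res. Not.} (2015).
\bibitem[RS16]{RS} N. Rougerie and S. Serfaty. Higher-dimensional Coulomb gases and renormalized energy functionals. \textit{Comm. Pure Appl. Math.} 69 (2016).
\bibitem[Ser24]{Ser} S. Serfaty. Lectures on Coulomb and Riesz gases. arXiv:2407.21194.
\bibitem[SS15]{SS} E. Sandier and S. Serfaty. 2D Coulomb gases and the renormalized energy. \textit{Ann. Probab.} 43 (2015).
\bibitem[ST97]{ST} E. B. Saff and V. Totik. \textit{Logarithmic Potentials with External Fields}. Springer, 1997.
\bibitem[Tho22]{Th1} E. Thoma. Overcrowding and separation estimates for the Coulomb gas. arXiv:2210.05902.
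\bibitem[Tho25]{Th2} E. Thoma. A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits. arXiv:2501.02733.
\end{thebibliography}
\end{document}
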